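\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\def\d{\,{\rm{d}}}

\title[The dyadic period function]
{The dyadic period function: a direct proof of its functional equations and uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Alkauskas proved that the generating function $G(z)$ of the moments of the
Minkowski question mark function extends to a cut plane, where it is
characterized by a three-term equation, a symmetry and decay at infinity. We
give a simpler proof. Each of the two equations is obtained, term by term, by
integrating a functional equation of the question mark function against
$(x-z)^{-2}\d x$. Uniqueness follows by looking at a single extremal point.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

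\section{Introduction}
This note concerns the main theorem of \cite{A1}, together with its converse
(Theorem 1 and Proposition 4 there). Following that paper, we transfer
Minkowski's function to the half-line by setting
$F(x)={?}\big(\frac{x}{x+1}\big)$. In terms of regular continued fractions,
\begin{equation}\label{def}
F([a_{0},a_{1},a_{2},\ldots])=1-2^{-a_{0}}+2^{-(a_{0}+a_{1})}-2^{-(a_{0}+a_{1}+a_{2})}+\cdots.
\end{equation}
It is classical that $F$ is continuous and increases from $F(0)=0$ to
$F(\infty)=1$ \cite{De,Sa}. We assume nothing else about it. The moments and
their generating function are
\[
m_{L}=\int_{0}^{\infty}\Big(\frac{x}{x+1}\Big)^{L}\d F(x),\qquad
G(z)=\sum_{L=1}^{\infty}m_{L}z^{L-1}.
\]

\subsection{Overview of earlier proofs}
In \cite{A1}, Alkauskas reaches the functional equations of $G$ through a second
sequence of moments, two exponential generating functions and their Laplace
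transforms. He gave a much shorter argument in \cite[Section 3]{A2}. It is the
simplest one we know, and the closest to ours. There $G$ is written as the
Stieltjes transform $\int_{0}^{\infty}(x+1-z)^{-1}\d F(x)$. The self-similarity
of the singular measure $\d F$ and a partial fraction decomposition give
\begin{equation}\label{merged}
\frac{1}{z}+\frac{1}{z^{2}}G\Big(\frac{1}{z}\Big)+2G(z+1)=G(z),
\end{equation}
and the two equations of the theorem are then extracted from (\ref{merged}) by
two eliminations. Stieltjes transforms also serve for the deformations of $F$
studied in \cite[Section 5]{A3} and \cite[Proposition 2]{A5}.

For uniqueness, both \cite{A2} and \cite{A3} refer to \cite{A1}. That proof sums
infinitely many translates of the homogeneous form of (\ref{merged}), and bounds
the resulting transfer operator by $\mathrm{Li}_{2}(\frac12)<1$. Bacher
\cite{Ba} approaches the moments through the Stern sequence, and characterizes
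them in a different way, as the normalized fixed point of an operator on bounded
sequences.

\subsection{Motivation and description of the proof}
We integrate the bounded function $F$ itself, rather than the measure $\d F$:
\[
G(z+1)=\int_{0}^{\infty}\frac{F(x)}{(x-z)^{2}}\d x.
\]
The reason for this choice is that a M\"obius substitution turns
$(x-z)^{-2}\d x$ into a multiple of a kernel of the same shape, whereas
$(x-z)^{-1}$ acquires an extra summand. So each term of an equation for $F$
becomes exactly one term of an equation for $G$, and the rational terms
$\frac{1}{1-z}$ and $-\frac{1}{z}$ are simply integrals of the constant $1$.

The kernel is borrowed from Lewis and Zagier \cite[Chapter II, \S5]{LZ}, who
obtain the period function of a Maass form by integrating its boundary
distribution against $(z-t)^{-2s}$. Our integral differs from the one in
\cite{A2} by an integration by parts, a step which Alkauskas applies to the
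Mellin transform of $\d F$ in \cite[Section 2.3]{A4}. Our uniqueness proof is an
instance of the usual maximum principle argument. We have not seen the theorem
proved by these means.

Section 2 recalls the two equations for $F$. Section 3 proves the theorem, and
Section 4 its converse. Section 5 compares the argument with the earlier ones.

\section{Two properties of the distribution}
The following identities are well known. We check them from the definition.

\begin{prop}\label{prop1}
For $x>0$,
\begin{equation}\label{Fsym}
F(x)+F(1/x)=1,
\end{equation}
\begin{equation}\label{Fdyad}
2F(x)=\begin{cases}
F\big(\frac{x}{1-x}\big) & \text{if } x<1,\\
F(x-1)+1 & \text{if } x\geq 1.
\end{cases}
\end{equation}
\end{prop}

\noindent{\it Proof. }By continuity we may take $x$ irrational. If
$x=[a_{0},a_{1},\ldots]>1$, then $1/x=[0,a_{0},a_{1},\ldots]$ and
$x-1=[a_{0}-1,a_{1},\ldots]$, so both identities can be read off from
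(\ref{def}). Since (\ref{Fsym}) is unchanged by $x\mapsto 1/x$, it also holds
for $x<1$. In that range
$2F(x)=2-2F(\frac1x)=1-F(\frac1x-1)=F(\frac{x}{1-x})$. $\blacksquare$

\section{The dyadic period function $G(z)$}

\begin{lem}\label{lem1}
For $|z|\leq 1$ the series $G(z)$ converges, and
\begin{equation}\label{rep}
G(z)=\int_{0}^{\infty}\frac{F(x)}{(x+1-z)^{2}}\d x.
\end{equation}
\end{lem}

\noindent{\it Proof. }Let $L\geq1$. Integrate by parts, then put $t=1/x$ and use
(\ref{Fsym}):
\[
m_{L}=\int_{0}^{\infty}\big(1-F(t)\big)\d\Big(\frac{t}{t+1}\Big)^{L}
=\int_{0}^{\infty}\frac{L\,F(x)}{(x+1)^{L+1}}\d x.
\]
Multiply by $z^{L-1}$ and sum, using
$\sum_{L\geq1}Lz^{L-1}(x+1)^{-L-1}=(x+1-z)^{-2}$. The partial sums under the
integral are dominated by $F(x)/x^{2}$. This is integrable, because
$F(x)=1-F(1/x)\leq 2^{-\lfloor 1/x\rfloor}$ by (\ref{def}). $\blacksquare$

\medskip
We can now prove the main result. As in \cite{A1}, the cut plane includes the
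tip $z=1$ of the cut, where the series and the integral agree by the lemma.
Holomorphy refers to the interior $\mathbb{C}\setminus[1,\infty)$.

\begin{thm}[Alkauskas]\label{thm1}
The function $G$ continues analytically to $\mathbb{C}\setminus(1,\infty)$, and
\begin{align}
-\frac{1}{1-z}-\frac{1}{(1-z)^{2}}G\Big(\frac{1}{1-z}\Big)+2G(z+1)&=G(z),
&& z\notin(0,\infty),\label{three}\\
-\frac{1}{z^{2}}G\Big(\frac{1}{z}+1\Big)-\frac{1}{z}&=G(z+1),
&& z\notin[0,\infty).\label{sym}
\end{align}
Furthermore, $G(z)\to0$ as the distance from $z$ to $\mathbb{R}_{+}$ tends to
infinity.
\end{thm}

\noindent{\it Proof. }Let $z$ lie at distance $\delta>0$ from $[1,\infty)$, and
let $x_{0}+1$ be the nearest point of this ray. Then
$|x+1-z|^{2}\geq(x-x_{0})^{2}+\delta^{2}$ for $x\geq0$. Since $0\leq F\leq1$,
the integral (\ref{rep}) converges locally uniformly off $[1,\infty)$ and has
modulus at most $\pi/\delta$. This gives the continuation and the decay.

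Now multiply (\ref{Fdyad}) and (\ref{Fsym}) by $(x-z)^{-2}$ and integrate over
$x>0$. By (\ref{rep}), the results are
\begin{gather*}
2G(z+1)=\int_{0}^{1}F\Big(\frac{x}{1-x}\Big)\frac{\d x}{(x-z)^{2}}+G(z)+\frac{1}{1-z},\\
G(z+1)+\int_{0}^{\infty}F\Big(\frac{1}{x}\Big)\frac{\d x}{(x-z)^{2}}=-\frac{1}{z}.
\end{gather*}
Taking the argument of $F$ as the new variable $t$, the two remaining integrals
become
\begin{gather*}
\int_{0}^{\infty}\frac{F(t)\d t}{\big((1-z)(t+1)-1\big)^{2}}
=\frac{1}{(1-z)^{2}}G\Big(\frac{1}{1-z}\Big),\\
\int_{0}^{\infty}\frac{F(t)\d t}{(zt-1)^{2}}=\frac{1}{z^{2}}G\Big(\frac{1}{z}+1\Big).
\end{gather*}
Thus the two results are (\ref{three}) and (\ref{sym}). $\blacksquare$

\section{Uniqueness of $G(z)$}
For the converse, the equations and the decay are needed only on the negative
real axis.

\begin{prop}[Alkauskas]\label{prop2}
Let $\widetilde{G}$ be holomorphic in $\mathbb{C}\setminus[1,\infty)$. Suppose
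that it satisfies (\ref{three}) and (\ref{sym}) for real $z<0$, and tends to $0$
as $z\to-\infty$. Then $\widetilde{G}=G$.
\end{prop}

\noindent{\it Proof. }The difference $H=\widetilde{G}-G$ satisfies both
equations without their rational terms. Using the first at $z$ and the second
at $\frac{z}{1-z}$, we get
\[
2H(z+1)-H(z)=\frac{1}{(1-z)^{2}}H\Big(\frac{1}{1-z}\Big)
=-\frac{1}{z^{2}}H\Big(\frac{1}{z}\Big),\qquad z<0.
\]
Suppose that $M=\sup_{(-\infty,0]}|H|$ is positive. As $H$ is continuous and
vanishes at $-\infty$, there is a leftmost point of $(-\infty,0]$ at which
$|H|=M$. Call it $z+1$. Then $z\leq-1$ and $|H(z)|<M$, so
\[
2M=2|H(z+1)|\leq|H(z)|+|H(1/z)|<2M,
\]
which is absurd. Hence $H$ vanishes on $(-\infty,0]$, and therefore
identically. $\blacksquare$

\section{Conclusion}
The auxiliary moments, exponential generating functions and Laplace transforms
of \cite{A1} play no part above. The derivation in \cite{A2} is already short
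and rests on the same two properties of $F$, so the saving there is smaller. For
the price of one integration by parts, we remove three of its steps: the changes
of variable in a singular measure, the partial fraction decomposition, and the
recovery of the stated equations from (\ref{merged}). What remains is a single
operation, which sends (\ref{Fdyad}) to (\ref{three}) and (\ref{Fsym}) to
(\ref{sym}). In the converse, one use of the triangle inequality replaces the
infinite summation, the transfer operator and the estimate of its norm.

\end{document}
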